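\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\Venereau}{V\'en\'ereau }
\newcommand{\Vtype}{V\'en\'ereau-type }

\begin{document}

\title{\Vtype coordinates from three substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lewis proved that the second \Venereau polynomial $b_2=y+x^2(xz+y(yu+z^2))$ is a $\IC[x]$-coordinate of $\IC[x,y,z,u]$, and that the same holds for a family of \Vtype polynomials. We give a short proof for the whole family. We adjoin a variable $t$, compose three explicit substitutions whose inverses are obtained by changing a sign, and set $t=yu+z^2$. No localization, Jacobian criterion or outside result is needed. A short further argument removes the parity hypothesis from Lewis's theorem.
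\end{abstract}

\section{Introduction}

Write $R=\IC[x]$ and $B=R[y,z,u]$. An element of $B$ is an {\em $R$-coordinate} (or simply a {\em coordinate}) if it is the image of $y$ under an $R$-algebra automorphism of $B$. Coordinates can be hard to recognize. The Abhyankar--Sathaye and Dolgachev--Weisfeiler conjectures proposed to recognize them by their fibers; counterexamples to both have recently been announced \cite{OAI1,OAI2}. A long-standing test case, due to \Venereau \cite{Vthesis} and Berson \cite{Bthesis}, is built from
\begin{equation}\label{pvw}
p=yu+z^2,\qquad v=xz+yp,\qquad w=x^2u-2xzp-yp^2 .
\end{equation}
The {\em \Venereau polynomials} are $b_m=y+x^mv$ for $m\geq1$. \Venereau proved that they are coordinates when $m\geq3$. Lewis \cite[Theorems 5 and 13]{Lewis} settled the case $m=2$, and proved more generally that
\begin{equation}\label{family}
y+x^3Q_1+x^2vQ_2,\qquad Q_1\in R[v,w],\quad Q_2\in\IC[v^2,w],
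\end{equation}
is always a coordinate. As far as we know, the case of $b_1$ is open.

Lewis conjugates by the map $(y,v,w)$, which is invertible only over $\IC[x,x^{-1}]$. He then checks that the conjugate has no poles along $x=0$, and applies a Jacobian criterion to see that it is invertible over $R$. Blanc and Poloni \cite{BP}, following a strategy of Kaliman and Zaidenberg \cite{KZ}, gave another proof for $b_2$. They compute the transition function of an $\mathbb{A}^2$-bundle over the punctured plane, and trivialize the bundle by means of bivariables.

We prove Lewis's result for all of \eqref{family} (Theorem \ref{main}) without leaving polynomial rings. The idea is to replace $p$ by a new variable $t$ in the formulas for $v$ and $w$, which makes them linear in $y,z,u$. The automorphism we want then splits into three simple factors. The factors need not preserve the relation $t=p$, but their product does. The same method shows that $Q_2$ may be any element of $R[v,w]$ (Theorem \ref{extension}). We have not found this extension in the literature.

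Two ingredients are borrowed. The polynomial $g$ in the proof of Theorem \ref{main} is Lewis's correction term, and for $b_2$ we arrive at his automorphism. Adjoining a variable in order to factor a Nagata-type map is Smith's device \cite{Smith}; Lewis \cite{Lewis2} used it to show that \Vtype polynomials become coordinates in $B[t]$. A hypersurface presentation in five variables is also used, for a different polynomial, in \cite{OAI1}. Our contribution is the factorization preserving $t-p$, which returns us from $B[t]$ to $B$ at no cost.

\section{Preliminaries}

Let $C=B[t]$, and let $\pi\colon C\to B$ be the $B$-algebra map with $\pi(t)=p$. Its kernel is $(t-p)$. The elements
\[
V=xz+yt,\qquad W=x^2u-2xzt-yt^2
\]
satisfy $\pi(V)=v$, $\pi(W)=w$ and
\begin{equation}\label{relation}
yW+V^2=x^2p .
\end{equation}
Set $S=R[y,V,W,p]\subset C$. All congruences below are congruences in $S$ modulo $xS$. In particular, $V^2\equiv-yW$.

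We specify an $R$-algebra endomorphism of $C$ by listing the images of $y,z,u,t$. Products are compositions of ring maps, so $\sigma\tau(a)=\sigma(\tau(a))$.

\begin{lemma}\label{moves}
For $h\in R[V,W]$, $g\in R[y,W]$ and $e\in S$, the substitutions
\begin{align*}
\alpha_h&=(y+x^2h,\ z-xth,\ u-t^2h,\ t),\\
\beta_g&=(y,\ z+xg,\ u+2tg,\ t),\\
\gamma_e&=(y,\ z-ye,\ u+2ze-ye^2,\ t+xe)
\end{align*}
are automorphisms of $C$. They map $S$ into $S$, acting as follows.
\[
\begin{array}{c|cccc|c}
 & y & V & W & p & t\\ \hline
\alpha_h & y+x^2h & V & W & p+hW & t\\
\beta_g & y & V+x^2g & W & p+2gV+x^2g^2 & t\\
\gamma_e & y & V & W & p & t+xe
\end{array}
\]
\end{lemma}

\begin{proof}
Substituting gives
\begin{align*}
\alpha_h(V)&=V-x^2th+x^2th, & \alpha_h(W)&=W+(-1+2-1)x^2t^2h,\\
\beta_g(V)&=V+x^2g, & \beta_g(W)&=W+2x^2tg-2x^2tg,\\
\gamma_e(V)&=V-xye+xye, & \gamma_e(p)&=y(u+2ze-ye^2)+(z-ye)^2=p.
\end{align*}
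The remaining entry in each row follows from \eqref{relation}. By the table, each map fixes its own parameter $h$, $g$ or $e$. The defining formulas then show that $\alpha_{-h}$, $\beta_{-g}$ and $\gamma_{-e}$ are the inverses.
\end{proof}

The formulas have a simple origin: if $x$ were inverted, $y,V,W,t$ would be a system of variables for $C$, and the three maps would translate $y$, $V$ and $t$ respectively. We use the third map to get back to $B$.

\begin{lemma}\label{descent}
Let $\sigma$ be an $R$-automorphism of $C$ with $\sigma(t)=t$, $\sigma(y)\in S$ and $\sigma(p)\in p+xS$. Then $\pi(\sigma(y))$ is a coordinate of $B$.
\end{lemma}

\begin{proof}
Write $\sigma(p)=p+xe$ with $e\in S$. Since $\gamma_e$ fixes $S$ pointwise,
\[
\gamma_e\sigma(t-p)=\gamma_e(t-p-xe)=t-p,\qquad \gamma_e\sigma(y)=\sigma(y).
\]
Thus $\gamma_e\sigma$ induces an automorphism of $C/(t-p)\cong B$ that sends $y$ to $\pi(\sigma(y))$.
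\end{proof}

\section{The \Venereau polynomials}

We treat $b_2$ first, since here the whole computation fits on one line.

\begin{theorem}[V\'en\'ereau for $m\geq 3$, Lewis for $m=2$]\label{b2}
For every $m\geq2$, the polynomial $b_m$ is a coordinate.
\end{theorem}

\begin{proof}
Take $h=x^{m-2}V$, $g=-\frac12x^{m-2}W$ and $\sigma=\alpha_h\beta_g$. Then $\sigma(t)=t$, $\sigma(y)=y+x^mV$, and
\[
\sigma(p)=\alpha_h\left(p-hW+\tfrac14x^{2m-2}W^2\right)=p+\tfrac14x^{2m-2}W^2 .
\]
Now apply Lemma \ref{descent}.
\end{proof}

\begin{remark}
For $m=2$, put $e=\frac14xw^2$ and $q=p+xe$. The proof yields the system of coordinates
\[
b_2,\qquad z-ye-xvq-\tfrac12xw,\qquad u+2ze-ye^2-vq^2-wq .
\]
\end{remark}

\begin{remark}
Blanc and Poloni \cite{BP} also prove that $y+x^2(xz+y(yu+P(z)))$ is a coordinate for every quadratic $P=a(z+d)^2+c$. This follows from the same $\sigma$. After the change $z\mapsto z-d$, $u\mapsto au$, their polynomial is the image of $y+x^2V-dx^3$ under $t\mapsto ap+c$. In the notation of Lemma \ref{descent}, $\gamma_{ae}\sigma$ fixes $t-ap-c$, so it descends to that quotient.
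\end{remark}

\section{\Vtype polynomials}

\begin{definition}[\cite{Lewis}]
The elements of $y+xR[v,w]$ are called {\em \Vtype polynomials}.
\end{definition}

The general case needs just one more observation, namely that $V^2\equiv-yW$.

\begin{theorem}[Lewis]\label{main}
Let $Q=x^2Q_1+xvQ_2$, where $Q_1\in\IC[x][v,w]$ and $Q_2\in\IC[v^2,w]$. Then $y+xQ$ is a $\IC[x]$-coordinate of $\IC[x][y,z,u]$.
\end{theorem}

\begin{proof}
Write $Q_1=Q_1(v,w)$ and $Q_2=G(v^2,w)$, and set
\[
h=xQ_1(V,W)+V\,G(V^2,W),\qquad g=-\tfrac12W\,G(-yW,W).
\]
Since $V^2\equiv-yW$, we have $2gV\equiv-hW$. Hence $\beta_g(p)=p-hW+xs$ for some $s\in S$. As $\alpha_h$ fixes $hW$ and sends $p$ to $p+hW$, the automorphism $\sigma=\alpha_h\beta_g$ satisfies
\[
\sigma(t)=t,\qquad \sigma(y)=y+x^2h,\qquad \sigma(p)=p+x\,\alpha_h(s)\in p+xS .
\]
By Lemma \ref{descent}, $\pi(y+x^2h)=y+xQ$ is a coordinate.
\end{proof}

This completes the proof of Lewis's theorem. The hypothesis on $Q_2$ served only to cancel $hW$ with a single $\beta_g$. If we allow several substitutions of a similar kind, it can be dropped. For example, the next result covers $y+x^2v^2$, which is not of the form \eqref{family}.

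\begin{theorem}\label{extension}
For all $Q_1,Q_2\in\IC[x][v,w]$, the polynomial $y+x^3Q_1+x^2vQ_2$ is a coordinate.
\end{theorem}

\begin{proof}
Call $a\in R[y,V,W]$ a {\em shift} if there is an $R$-automorphism $\tau$ of $C$ that fixes $y$ and $t$, maps $S$ into $S$, and satisfies
\[
\tau(V)\equiv V,\qquad \tau(W)\equiv W,\qquad \tau(p)\equiv p+a .
\]
Being a shift depends only on the class of $a$ modulo $xS$. Any such $\tau$ fixes the elements of $R[y,V,W]$ modulo $xS$, so composition shows that a sum of shifts is a shift.

For $c,\lambda\in\IC$ and $n\geq0$, put $g=c(W+\lambda V)^n$ and
\[
\tau=(y,\ z+xg,\ u+(2t-\lambda)g,\ t).
\]
Substitution gives
\[
\tau(V)=V+x^2g,\quad \tau(W)=W-\lambda x^2g,\quad \tau(p)=p+(2V-\lambda y)g+x^2g^2 .
\]
So $\tau$ fixes $g$, and replacing $c$ by $-c$ gives its inverse. It follows that every $\IC$-linear combination of the elements $(2V-\lambda y)(W+\lambda V)^n$, $\lambda\in\IC$, is a shift. By interpolation in $\lambda$, these combinations include the coefficient of each power $\lambda^j$. For $0\leq j\leq n$ that coefficient is
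\[
2\tbinom nj V^{j+1}W^{n-j}-\tbinom n{j-1}yV^{j-1}W^{n-j+1}
\equiv\left(2\tbinom nj+\tbinom n{j-1}\right)V^{j+1}W^{n-j},
\]
where the terms containing $\binom n{j-1}$ are omitted if $j=0$. The integer on the right is positive. Therefore every element of $V\,\IC[V,W]$ is a shift.

Now let $h=xQ_1(V,W)+VQ_2(V,W)$. Then $-hW$ is congruent to an element of $V\,\IC[V,W]$, so it is a shift, realized by some $\tau$. The automorphism $\sigma=\alpha_h\tau$ fixes $t$, sends $y$ to $y+x^2h$, and satisfies $\sigma(p)\equiv\alpha_h(p-hW)=p$. Lemma \ref{descent} finishes the proof.
\end{proof}

\begin{remark}
Theorem \ref{extension} does not cover $y+x^2w$, which by \cite[Theorem 16]{Lewis} is a coordinate exactly when $b_1$ is. We make no claim about either polynomial.
\end{remark}

\end{document}
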